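# Proper affine deformations of all positive representations of non-cocompact Fuchsian groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, a *Fuchsian group* is a non-elementary discrete subgroup $\Gamma<\mathrm{PSL}_2\mathbb R$. It may contain parabolic and elliptic elements and may be infinitely generated. A representation $\rho:\Gamma\to \mathrm{GL}(V)$ *has a proper affine deformation* if there is a cocycle $u:\Gamma\to V$ for which the action $v\mapsto\rho(\gamma)v+u(\gamma)$ is properly discontinuous.

### Previous results

Margulis [M] found the first proper affine actions of nonabelian free groups. Drumm [Dr] proved that every finitely generated free discrete subgroup of $\mathrm{SO}(2,1)$ has a proper affine deformation.

Let $\sigma_{4n-1}:\mathrm{PSL}_2\mathbb R\to\mathrm{SO}(2n,2n-1)$ be the irreducible representation. Žager Korenjak [Ž] proved that $\sigma_{4n-1}(\Gamma)$ has an open cone of proper deformations when $\Gamma$ is free and convex cocompact. The strongest extension I know is due to Burelle and Žager Korenjak [BŽ]: every positive **Anosov** representation of a finitely generated free group into $\mathrm{SO}(2n,2n-1)$ has a proper deformation in $\mathbb R^{4n-1}$. Both theorems exclude cusps. In the negative direction, Danciger and Zhang [DZ] proved that Hitchin representations of closed surface groups into $\mathrm{SO}(2n,2n-1)$ have no proper deformation in $\mathbb R^{4n-1}$.

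For other groups and modules, Smilga [S] gives a criterion for *some* Zariski-dense free linear part to have a proper deformation. Particular linear parts in adjoint representations are treated in [Gh, BCS].

### New results

Let $G$ be a simple Lie group with a $\Theta$-positive structure, as in §2, and let $\mathcal F$ be its flag variety. Following [GLW, FTWZ], call $\rho:\Gamma\to G$ *positive* if there are a nonempty $\Gamma$-invariant set $D\subset S^1$ and an equivariant map $\xi:D\to\mathcal F$ sending cyclically ordered tuples to positive tuples. No continuity is assumed.

This class contains $\sigma_{4n-1}|_\Gamma$ for every $\Gamma$, the positive representations of [FG] with arbitrary peripheral holonomy, and the maximal representations into groups of tube type.

**Theorem A.** *Let $\Gamma$ be a Fuchsian group and $\rho:\Gamma\to\mathrm{SO}(2n,2n-1)$ a representation that is positive for the full flag variety. Then $\rho$ has a proper affine deformation in $\mathbb R^{4n-1}$ if and only if $\Gamma$ is not cocompact. If $\Gamma$ is finitely generated and not cocompact, the proper cocycles contain a nonempty open convex cone.*

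For example, $\mathrm{PSL}_2\mathbb Z$ acts properly on $\mathbb R^{4n-1}$ with linear part $\sigma_{4n-1}$ for every $n$. For $n=2$ the cohomology is one-dimensional, so every nonzero class is proper, as expected in [Ž].

The existence statement is a case of a much more general one. For split $\mathfrak g$, let $\omega_i$ be the fundamental weights and put $\omega_i^*=-w_0\omega_i$. Let $V_\lambda$ be the irreducible module with highest weight $\lambda=\sum\lambda_i\omega_i$. The *height* of $\lambda$ is the sum of its coordinates in the basis of simple roots. Write $\beta\succeq0$ if these coordinates of $\beta$ are nonnegative.

**Theorem B.** *Let $\Gamma$ be a non-cocompact Fuchsian group and let $\rho:\Gamma\to G$ be positive.*

1. *For every positive structure, $\mathrm{Ad}\circ\rho$ has a proper affine deformation in $\mathfrak g$.*
2. *Suppose $G$ is split, $\mathcal F$ is the full flag variety, and $\lambda$ is a dominant weight in the root lattice. Then $\rho$ has a proper affine deformation in $V_\lambda$ if either*
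   - *(a) $\lambda$ has odd height, or*
   - *(b) for some $i$, we have $\lambda_i>0$ and $\lambda-\lambda_i(\omega_i+\omega_i^*)\succeq0$.*

   *In case (a), if $\Gamma$ is finitely generated, the proper cocycles contain a nonempty open convex cone.*
3. *Unless $\mathfrak g$ has type $A_1$, $B_2$ or $G_2$, condition (b) holds whenever all $\lambda_i>0$.*
4. *For $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$, part 2 is optimal. If neither (a) nor (b) holds, the restriction to $\Gamma$ of the principal embedding has no proper deformation in $V_\lambda$.*

Finally, [BŽ, Question 1.3] asks whether their generalized strip deformations, taken over all choices, give all proper deformations of a positive Anosov representation. The answer is no in every dimension $4n-1\ge7$.

**Theorem C.** *Let $n\ge2$, and let $\Gamma$ uniformize a pair of pants whose three boundary lengths equal $t$. For all small $t>0$, there is a nonempty open set of proper classes in $H^1(\Gamma,\mathbb R^{4n-1})$ containing no generalized strip deformation of [BŽ], nor the negative of one.*

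### Method and scope

Summing vectors over crossed arcs comes from [Dr, DGK, Ž], and testing against a neutral vector comes from [M]. For the standard module, [BŽ] uses highest weight vectors at the ends of arcs, together with a monotonicity property.

The new ingredients are a lower bound that survives when flags degenerate (Lemma 2), a direct properness argument on a tree that needs no Anosov property (§4), and the algebraic constructions of §5. I do not decide the weights satisfying neither (a) nor (b) for general $\mathfrak g$, and I do not construct fundamental domains.

## 2. Positivity

Guichard and Wienhard [GW] classify the positive structures on real simple Lie algebras $\mathfrak g$. Either $\mathfrak g$ is split and $\Theta$ is the set of all simple roots, or $\Theta$ is the set of long simple restricted roots and one of the following holds:

- $\mathfrak g$ is Hermitian of tube type;
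- $\mathfrak g=\mathfrak{so}(p,q)$ with $3\le p<q$;
- the restricted root system is $F_4$.

Let $G$ be the group of automorphisms of $\mathfrak g$ acting trivially on the restricted Dynkin diagram. In the split case this is the group of real points of the adjoint group, for instance $\mathrm{SO}(2n,2n-1)$.

Let $o^\pm\in\mathcal F=G/P_\Theta$ be the standard transverse flags. Let $U,U^-$ be the unipotent radicals of their stabilizers, and let $L$ be the stabilizer of the pair. The group $U$ acts simply transitively on the flags transverse to $o^+$.

The group $L$ fixes the fundamental coweights $H_\alpha$ for $\alpha\in\Theta$. Put $H=\sum_{\alpha\in\Theta}H_\alpha$, and call eigenvalues of $H$ *degrees*. Let $\tau\in L$ act on the degree $j$ part of $\mathfrak g$ by $(-1)^j$.

The degree one part of $\mathfrak g$ is $\bigoplus_{\alpha\in\Theta}\mathfrak u_\alpha$, and it generates $\mathrm{Lie}\,U$. Each $\mathfrak u_\alpha$ contains a closed, acute, $L^\circ$-invariant convex cone $c_\alpha$ with nonempty interior. Let $U_{\ge0}$ be the semigroup generated by the sets $\exp c_\alpha$, and let $U_{>0}$ be its interior. A tuple of flags is *positive* if it is $G$-equivalent to
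$$(o^+,w_0o^-,\dots,w_ro^-),\qquad w_j\in U,\quad w_i^{-1}w_j\in U_{>0}\ \text{ for } i<j. \tag{1}$$

We use three facts from [GW, Introduction and §13]. In the split case they go back to [L2, FG].

- **(P1)** $U_{\ge0}$ is closed and $U_{>0}U_{\ge0}\subset U_{>0}$. There are $\beta_1,\dots,\beta_N\in\Theta$ such that $(X_j)\mapsto\exp X_1\cdots\exp X_N$ maps $\prod c_{\beta_j}$ onto $U_{\ge0}$, and maps its interior onto $U_{>0}$.
- **(P2)** $\Diamond=U_{>0}o^-$ is a connected component of the set of flags transverse to both $o^+$ and $o^-$.
- **(P3)** Positivity of tuples is invariant under cyclic permutation and reversal.

By (P2) and (P3), some $J\in G$ exchanges $o^\pm$ and preserves $\Diamond$. Fix one. Put $U^-_{>0}=JU_{>0}J^{-1}$, $U^-_{\ge0}=JU_{\ge0}J^{-1}$ and $c^-=\bigcup_\alpha Jc_\alpha$. Then $\Diamond=U^-_{>0}o^+$.

**Lemma 1.**

(a) *If $(o^+,w_0o^-,\dots,w_ro^-)$ is positive, with $w_j\in U$, and one quotient $w_i^{-1}w_j$ with $i<j$ lies in $U_{>0}$, then all of them do.*

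(b) *For fixed $w$, the set of $a\in U_{\ge0}$ with $w\in U_{\ge0}\,a\,U_{\ge0}$ is bounded.*

(c) *Fix flags $x_1,\dots,x_r,a,b$. The flags $z$ for which $(x_1,\dots,x_r,a,z,b)$ is positive lie in a compact set of flags transverse to $x_1$. If $r\ge2$, then $(x_1,\dots,x_r,z_\infty)$ is positive for every limit $z_\infty$ of such flags.*

*Proof.* (a) The tuple is the image of one of the form (1) under an element of $UL$. So all its quotients lie in $\ell U_{>0}\ell^{-1}$ for a single $\ell\in L$. By (P2), this set is equal to or disjoint from $U_{>0}$.

(b) Take a linear form on $\bigoplus\mathfrak u_\alpha$ that is positive on each $c_\alpha\setminus\{0\}$. It defines a homomorphism $\chi:U\to\mathbb R$ that is nonnegative on $U_{\ge0}$. The inequality $\chi(a)\le\chi(w)$ bounds the parameters of $a$ in (P1).

(c) Normalize $(x_1,a,b)=(o^+,o^-,wo^-)$ with $w\in U_{>0}$. By (a), $z=vo^-$ with $v,\,v^{-1}w\in U_{>0}$, so $v$ is bounded by (b). Also $x_j=w_jo^-$ with $w_j^{-1}\in U_{>0}$ for $j\ge2$. A limit $v_\infty$ lies in $U_{\ge0}$, so $w_j^{-1}v_\infty\in U_{>0}$. ∎

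## 3. Strip pairs and the basic estimate

Let $V$ be a finite-dimensional representation of $G$. Fix dual norms on $V$ and $V^*$.

**Definition.** A *strip pair* is a pair $(\nu_0,s)\in V^*\times V$ satisfying the following conditions.

- **(S1)** $L$ fixes $\nu_0$, and $J\nu_0=-\nu_0$.
- **(S2)** $\tau s=-s$, and $bs$ lies on the segment $[s,bas]$ for all $a,b\in U_{>0}$.
- **(S3)** The numbers $\langle Y_1\cdots Y_r\nu_0,s\rangle$, for $r\ge0$ and $Y_j\in c^-$, are nonnegative and not all zero.

The pair is *full* if moreover $U$ fixes $s$ and $U^-s$ spans $V$.

By (S1), the formula $\nu(go^-,go^+)=g\nu_0$ defines a continuous, equivariant, antisymmetric map from transverse pairs of flags to $V^*$. It generalizes Margulis's neutral vector.

**Lemma 2.** *For every bounded $K\subset U$ there is $c>0$ such that*
$$\langle\nu(b^{-1}o^-,ao^-),s\rangle\ge c\qquad\text{for all }a,b\in K\cap U_{>0}.$$
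*For a full pair, $c$ can be chosen so that the left side is also at least $c\,\|\nu(b^{-1}o^-,ao^-)\|$.*

Note that the two flags are allowed to approach a non-transverse pair.

*Proof.* Consider the polynomial $h(z)=\langle z\nu_0,s\rangle$ on $U^-$. Expanding exponentials and using (S3) gives
$$h(zz')\ge h(z)\ge0\qquad(z,z'\in U^-_{\ge0}). \tag{2}$$
For $z_0,z_1\in U^-_{>0}$ there is also a constant $C$ with
$$h(z_1z')\le C\,h(z_0z')\qquad(z'\in U^-_{\ge0}). \tag{3}$$
Indeed, the parameters of $z_0$ in (P1) are interior points of their cones. So for some $R\ge1$, each parameter of $z_1$ is at most $R$ times that of $z_0$ in the cone order. By multilinearity and (S3), inequality (3) then holds term by term with $C=R^{\dim V}$.

By (S3), $h$ is not the zero polynomial. It is therefore positive somewhere on the open set $U^-_{>0}$, and by (3) it is positive everywhere on that set.

For $w\in U_{>0}$ put $\Phi(w)=\langle\nu(o^-,wo^-),s\rangle$. We claim that $\Phi$ has a positive lower bound on each bounded set $K'\subset U_{>0}$.

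The dilations $\delta_t(w)=e^{tH}we^{-tH}$ preserve $U_{>0}$. Fix $w_1\in U_{>0}$ and put $w_*=\delta_t(w_1)$. If $t$ is large, then for all $w\in K'$,
$$w^{-1}w_*=\delta_t\big(\delta_{-t}(w^{-1})\,w_1\big)\in U_{>0}.$$
So $(o^-,o^+,w_*o^-,wo^-)$ is positive by (P3). Write $w_*o^-=z_0o^+$ with $z_0\in U^-_{>0}$. Lemma 1(a), conjugated by $J$, gives $wo^-=z_0z'o^+$ with $z'\in U^-_{>0}$. Thus
$$\nu(o^-,wo^-)=z_0z'\nu_0,\qquad \Phi(w)=h(z_0z')\ge h(z_0)>0. \tag{4}$$
This proves the claim.

Now let $w=ba$. The quantity in the lemma equals $\langle\nu(o^-,wo^-),bs\rangle$. By (S2), it is a convex combination of $\Phi(w)$ and
$$\langle\nu(o^-,wo^-),ws\rangle=\langle\nu(w^{-1}o^-,o^-),s\rangle=\langle\nu(\tau w^{-1}\tau o^-,o^-),-s\rangle=\Phi(\tau w^{-1}\tau).$$
The anti-automorphism $w\mapsto\tau w^{-1}\tau$ fixes each $\exp c_\alpha$ pointwise, so it preserves $U_{>0}$. The first assertion follows from the claim.

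For a full pair, the quantity equals $\Phi(w)=h(z_0z')$. Since $U^-_{>0}$ is Zariski dense in $U^-$, there are $z_j\in U^-_{>0}$ such that the vectors $z_j^{-1}s$ form a basis of $V$. By (2) and (3),
$$0\le\langle z'\nu_0,z_j^{-1}s\rangle\le C\,\Phi(w).$$
Hence $\|z'\nu_0\|\le C'\Phi(w)$. Finally, $\nu(b^{-1}o^-,ao^-)=b^{-1}z_0z'\nu_0$ by (4), and $b^{-1}z_0$ is bounded. ∎

## 4. From strip pairs to proper actions

**Theorem 3.** *Suppose $V$ has a strip pair. Then every positive representation $\rho:\Gamma\to G$ of a non-cocompact Fuchsian group has a proper affine deformation in $V$. If the pair is full and $\Gamma$ is finitely generated, the proper cocycles contain a nonempty open convex cone.*

Fix a positive equivariant map $\xi:D\to\mathcal F$. We abbreviate $\rho(\gamma)v$ to $\gamma v$, and $\nu(\xi(x),\xi(y))$ to $\nu(x,y)$.

### 4.1. A tree

For an oriented edge $e$ of a tree $T$, let $\bar e$ be its reverse, and let $T_e$ be the half-tree into which it points.

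**Lemma 4.** *There is a locally finite tree $T$, with all degrees at least $3$, on which $\Gamma$ acts with finite stabilizers. The action is cocompact if $\Gamma$ is finitely generated. There is also an equivariant family of open arcs $I(e)\subset S^1$ such that:*

(i) *$I(e)\cap I(\bar e)=\emptyset$, and $I(e')\subset I(e)$ whenever $T_{e'}\subset T_e$;*

(ii) *$D(e):=D\cap I(e)$ is nonempty and has no first or last point.*

*Proof.* **An invariant tree in the plane.** Take a locally finite triangulation of the noncompact surface $\Gamma\backslash\mathbb H^2$, with the cone points among its vertices. Its dual graph is infinite, connected and locally finite. Exhaust the dual graph by finite sets $\emptyset=K_0\subset K_1\subset\cdots$ whose complements have only infinite components.

For each triangle in $K_{m+1}\setminus K_m$, choose a shortest path that avoids $K_m$ and leaves $K_{m+1}$. Call the first side crossed the *exit* of the triangle. A path following exits never repeats a triangle, and each triangle is reached in this way from only finitely many others. Both properties persist after lifting to $\mathbb H^2$.

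Let $T_0$ be the lifted $1$-skeleton with the open exit sides removed. It has no cycle, because a cycle would trap an exit path among finitely many triangles.

It is also connected. The two other sides of a triangle join the endpoints of its exit, and each of them either lies in $T_0$ or is the exit of a predecessor. Induction on the number of predecessors shows that the endpoints of every exit are joined in $T_0$. Thus $T_0\subset\mathbb H^2$ is an invariant locally finite tree with finite stabilizers.

**Its ends.** Choose a hyperbolic $\gamma_0\in\Gamma$ such that both components of $S^1\setminus\{\gamma_0^\pm\}$ meet the limit set. This is possible because pairs of fixed points are dense among pairs of limit points. The element $\gamma_0$ translates a line of $T_0$ whose ends converge to $\gamma_0^\pm$.

The stabilizer of $\gamma_0^+$ in $\Gamma$ commutes with $\gamma_0$, so it fixes the attracting end of this line. We may therefore regard $\mathcal E=\Gamma\gamma_0^+$ both as a subset of $S^1$ and as a set of ends of $T_0$. Let $T$ be the union of the lines joining points of $\mathcal E$.

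An edge $e$ of $T$ splits $\mathcal E$ into nonempty sets $\mathcal E(e)$ and $\mathcal E(\bar e)$, consisting of ends of $T_e$ and of $T_{\bar e}$ respectively. Disjoint arcs in a disc have unlinked endpoints, so these sets are complementary intervals of $\mathcal E$.

They have no extreme points. Indeed, $\mathcal E$ is dense in the limit set, so it contains points $z_\pm$ on both sides of the axis of $\gamma_0$. The sequences $\gamma_0^mz_\pm$ converge to $\gamma_0^+$ as ends, and they approach it from opposite sides in $S^1$. By equivariance, the same happens at every point of $\mathcal E$.

Let $I(e)$ be the union of the closed arcs that have endpoints in $\mathcal E(e)$ and miss $\mathcal E(\bar e)$. This is an open arc, and (i) holds. The closure of $D$ contains the limit set, hence $\mathcal E$, and this gives (ii).

The tree $T$ has no leaves, and each half-tree has infinitely many ends. So we may erase the vertices of degree $2$.

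Finally, every nonempty invariant subtree of $T_0$ contains the lines translated by the conjugates of $\gamma_0$, and hence contains $T$. If $\Gamma$ is finitely generated, the translates of the segments joining a vertex to its images under the generators form a cocompact invariant subtree. ∎

### 4.2. A vector for each edge

Call $v\in V$ *good for $e$* if the function $(x,y)\mapsto\langle\nu(x,y),v\rangle$ on $D(\bar e)\times D(e)$ has two properties:

- it is positive;
- for each $(x',y')\in D(\bar e)\times D(e)$, it is bounded below by some $c>0$ on the pairs whose closed chord $xy$ is disjoint from the closed chord $x'y'$.

When the strip pair is full, we also require the lower bound $c\|\nu(x,y)\|$ on those pairs.

**Lemma 5.** *Every oriented edge has a good vector.*

*Proof.* The cyclically ordered set $D(e)\cup D(\bar e)$ has two cuts between $D(e)$ and $D(\bar e)$. Let $q,p\in\mathcal F$ be accumulation points of $\xi$ along monotone sequences in $D(e)$ tending to these cuts. Insert first $q$ and then $p$ at their cuts.

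Each insertion preserves positivity. Indeed, by Lemma 4(ii), there are further points on both sides between the cut and any given finite set. So Lemma 1(c) applies.

Choose $g\in G$ with $go^+=q$, $go^-=p$, and $\xi(y_0)\in g\Diamond$ for one $y_0\in D(e)$. By Lemma 1(a), for all $x\in D(\bar e)$ and $y\in D(e)$,
$$\xi(x)=gb_x^{-1}o^-,\qquad \xi(y)=ga_yo^-,\qquad a_y,b_x\in U_{>0}.$$
Lemma 2 gives $\langle\nu(x,y),gs\rangle>0$.

Suppose the points occur in the order $q,x',x,p,y,y'$. Then $b_{x'}b_x^{-1}$ and $a_y^{-1}a_{y'}$ lie in $U_{>0}$. For fixed $x',y'$, Lemma 1(b) shows that $a_y$ and $b_x$ are bounded. So Lemma 2 gives the required lower bounds for $gs$ on these pairs.

Exchanging $p$ and $q$ gives a vector $g's$ that is also positive on all pairs, and satisfies the lower bounds for the order $p,x',x,q,y,y'$. Disjoint chords occur in one of these two orders. Hence $gs+g's$ is good. ∎

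A *cochain* is a family of vectors $t_e\in V$ with $t_{\bar e}=-t_e$ and $t_{\gamma e}=\gamma t_e$. Call it *expanding* if there is $c>0$ such that, for every reduced edge path $(e_0,e_1,e_2,e_3)$,
$$\langle\nu(x,y),\,t_{e_1}+t_{e_2}\rangle\ge c\qquad\text{for all }x\in D(\bar e_0),\ y\in D(e_3). \tag{5}$$

**Lemma 6.** *An expanding cochain exists. If the strip pair is full and $\Gamma$ is finitely generated, the convex cone of expanding cochains has nonempty interior.*

*Proof.* The good vectors for $e$ form a convex cone. If $v$ is good for $e$, then $-v$ is good for $\bar e$ and $\gamma v$ is good for $\gamma e$.

Choose a good vector for one edge in each orbit of unoriented edges. Sum its images under the finite stabilizer of that edge, with a minus sign for elements that reverse the edge. Extending equivariantly gives a cochain $t$ with every $t_e$ good.

Consider a path as in (5). Both $t_{e_1}$ and $t_{e_2}$ contribute positively. We show that one of the two contributions has a positive infimum.

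For $j=1,2,3$, choose an edge $f_j$ leaving the path at the initial vertex of $e_j$, and a point $z_j\in D(f_j)$. These three points lie outside $I(\bar e_0)\cup I(e_3)$, and the complement of this union has two components. So two of them, say $z_i$ and $z_j$ with $i<j$, lie in the same component.

Then $i\in\{1,2\}$, $z_i\in D(\bar e_i)$ and $z_j\in D(e_i)$. The chord $z_iz_j$ is disjoint from every chord $xy$ in (5). Since $t_{e_i}$ is good, its contribution has a positive infimum.

These infima are $\Gamma$-invariant, and each edge lies on finitely many paths of length four. We can therefore rescale $t$ on each orbit of edges so that all the positive infima are at least $1$. Then (5) holds with $c=1$.

In the full case, the left side of (5) is also at least $c'\|\nu(x,y)\|$, where $c'>0$ depends on the path. If $\Gamma$ is finitely generated, the space of cochains is finite-dimensional and there are finitely many orbits of paths of length four. So for every cochain close enough to $t$, the left side of (5) is at least half its value for $t$. ∎

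### 4.3. Proof of Theorem 3

Fix a vertex $*$ and an expanding cochain $t$. If $e_1,\dots,e_m$ is the reduced path from $*$ to $\gamma*$, put
$$u(\gamma)=t_{e_1}+\dots+t_{e_m}.$$
This defines a cocycle. We show that it is proper.

For each of the finitely many edges $f$ leaving $*$, fix $z_f\in D(f)$. There are points of $D(f)$ on both sides of $z_f$. So Lemma 1(c) and the continuity of $\nu$ give a constant $M$ with
$$\|\nu(z_f,y)\|\le M\qquad\text{for all such } f \text{ and all }y\in D(\bar f). \tag{6}$$

Given $\gamma$ with $m\ge1$, choose edges $f,f'$ leaving $*$ such that $\bar f,e_1,\dots,e_m,\gamma f'$ is reduced. Put $\nu=\nu(z_f,\gamma z_{f'})$. We have $\gamma z_{f'}\in D(\bar f)$ and $\gamma^{-1}z_f\in D(\bar f')$. So (6) gives
$$\|\nu\|\le M,\qquad\|\gamma^{-1}\nu\|\le M.$$

Group the edges $e_j$ into consecutive pairs, leaving out $e_1$ if $m$ is odd. By (5),
$$\langle\nu,u(\gamma)\rangle\ge c\lfloor m/2\rfloor-C,\qquad C=M\max_f\|t_f\|.$$
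If $v'=\gamma v+u(\gamma)$, then $\langle\nu,u(\gamma)\rangle=\langle\nu,v'\rangle-\langle\gamma^{-1}\nu,v\rangle$. Therefore
$$M(\|v\|+\|v'\|)\ \ge\ c\lfloor m/2\rfloor-C.$$
Only finitely many $\gamma$ have $m$ below a given bound. So the affine action is proper.

It remains to obtain the open cone. The linear map $t\mapsto[u]$ from cochains to $H^1(\Gamma,V)$ is onto. Indeed, vertex stabilizers are finite, so any affine action with linear part $\rho$ admits an equivariant map from the vertices of $T$ to $V$. Its differences along edges form a cochain representing the given class.

Linear surjections are open, and cohomologous cocycles define conjugate actions. Lemma 6 now gives the open convex cone. ∎

## 5. Construction of strip pairs

In every example below, $s$ is homogeneous of odd degree $d$, so $\tau s=-s$. Only words of length $d$ contribute to (S3). After possibly replacing $s$ by $-s$, condition (S3) therefore follows from:

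**(S3′)** The numbers $\nu_0(Y_1\cdots Y_ds)$, for $Y_j\in c^-$, are all $\ge0$ or all $\le0$, and are not all zero.

The segment condition in (S2) is automatic when $U$ fixes $s$.

### 5.1. Split groups: proof of Theorem B(2)

Let $E_i,F_i$ be Chevalley generators, with $c_{\alpha_i}=\mathbb R_{\ge0}E_i$. Write $2H=\sum r_i\alpha_i^\vee$. The principal triple
$$E=\sum\sqrt{r_i}\,E_i,\qquad 2H,\qquad F=\sum\sqrt{r_i}\,F_i$$
defines a homomorphism $\mathrm{PGL}_2\mathbb R\to G$.

Take $J$ to be the image of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This involution represents $w_0$ and exchanges $E$ and $F$, so it exchanges the sets $\{E_i\}$ and $\{F_i\}$. It preserves $\Diamond$ by Lusztig's identity $U_{>0}o^-=U^-_{>0}o^+$ [L2, §8].

Let $v_\mu\in V_\mu$ be a highest weight vector. A *monomial* is a vector obtained by applying a word in the $E_i$ and $F_i$ to $v_\mu$.

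**Lemma 7.** *For every dominant integral weight $\mu$, some linear form $\zeta$ on $V_\mu$ is positive on all nonzero monomials.*

*Proof.* In simply laced type, the $E_i$ and $F_i$ have nonnegative matrices in the canonical basis, which contains $v_\mu$ [L1, Theorem 22.1.7]. Let $\zeta$ be the sum of the coordinates.

Otherwise, folding embeds $\mathfrak g$ in a simply laced algebra so that each $E_i$ and $F_i$ is a sum of Chevalley generators. Choose a dominant integral weight $\tilde\mu$ restricting to $\mu$. The highest weight vector of $V_{\tilde\mu}$ generates a copy of $V_\mu$ under $\mathfrak g$. Restrict the linear form to this copy. ∎

Write $\zeta_\beta$ for $\zeta$ composed with the projection onto the weight space of $\beta$. It is nonnegative on all monomials. Let $k$ be the height of $\lambda$.

**Case (a): $k$ is odd.** Take
$$s=v_\lambda,\qquad\nu_0=\zeta_0-\zeta_0\circ J.$$
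Since $L$ is the torus, (S1) holds. Since $U$ fixes $s$, (S2) holds.

Under the principal $\mathrm{PGL}_2$, the vector $v_\lambda$ generates $\mathrm{Sym}^{2k}\otimes\det^{-k}$. Hence
$$Jv_\lambda=(-1)^kF^{2k}v_\lambda/(2k)!.$$
It follows that $-J$ sends monomials to nonnegative combinations of monomials. Thus $\nu_0\ge\zeta_0\ge0$ on monomials.

Zero is a weight of $V_\lambda$, so some word in the $F_i$ sends $v_\lambda$ to a nonzero vector of weight zero. This proves (S3′). The pair is full because $V_\lambda$ is irreducible.

**Case (b).** By case (a), we may assume that $k$ is even. Put $N=\lambda_i$ and $\mu=\lambda-N\omega_i$. Embed $V_\lambda$ in $V_{N\omega_i}\otimes V_\mu$, with $v_\lambda=v'\otimes v''$ the product of highest weight vectors. Let $\zeta',\zeta''$ be the forms of Lemma 7 on the two factors. Take
$$s=F_iv_\lambda=(F_iv')\otimes v'',\qquad \eta=\big(\zeta'_{-N\omega_i^*}\otimes\zeta''_{N\omega_i^*}\big)\big|_{V_\lambda},\qquad\nu_0=\eta-\eta\circ J.$$
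The form $\eta$ has weight zero, so (S1) holds.

The vector $s$ has odd degree $k-1$, and $E_js=N\delta_{ij}v_\lambda$. So $ws=s+\chi(w)v_\lambda$ for $w\in U$, where $\chi:U\to\mathbb R$ is a homomorphism that is nonnegative on $U_{\ge0}$. This proves (S2).

The weight $-N\omega_i^*$ is the lowest weight of the first factor. Lift $J$ to the simply connected complex group, where it acts on the weights of each factor by $w_0$. This shows that $\eta\circ J$ detects only the component in $v'\otimes V_\mu$. That component is zero for any word in the $F_j$ applied to $s$. On these vectors, therefore, $\nu_0=\eta$, and $\eta\ge0$ by the Leibniz rule.

For nonvanishing, note that every nonempty word in the $F_j$ that does not kill $v'$ applies $F_i$ first. So some word $A$ sends $F_iv'$ to a nonzero lowest weight vector.

By (b), $\mu-N\omega_i^*$ is a nonnegative integral combination of simple roots. Hence the dominant weight $N\omega_i^*$ occurs in $V_\mu$, and some word $B$ in the $F_j$ sends $v''$ to a nonzero vector of that weight. The Leibniz expansion of $ABs$ contains the term $AF_iv'\otimes Bv''$, so $\eta(ABs)>0$. This proves (S3′).

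Theorem 3 now gives Theorem B(2). ∎

### 5.2. Adjoint representations: proof of Theorem B(1)

**Split groups.** The height of the highest root is the Coxeter number minus one. This is odd except in type $A_{2m}$. In that type the highest root is $\omega_1+\omega_1^*$, which satisfies (b).

In the other three families $w_0=-1$. So for each $\alpha\in\Theta$, the Killing pairing $\nu_0=(H_\alpha\,|\,\cdot)$ satisfies (S1). We take $s$ of top degree, so that $U$ fixes it. It remains to check that this degree is odd and that (S3′) holds. We use the descriptions of the cones in [GW].

**Tube type.** Here $\Theta=\{\alpha\}$ and the top degree is $1$. We have $\nu_0([Y,s])=-(Y\,|\,s)$. Since $c^-$ is acute, some $s\ne0$ of degree $1$ makes this nonnegative on $c^-$. It is not identically zero there, because $c^-$ has interior.

**Orthogonal groups.** Put $m=p-1\ge2$ and write
$$\mathbb R^{p,q}=\langle\epsilon_1,\dots,\epsilon_m\rangle\oplus W\oplus\langle\epsilon_{-m},\dots,\epsilon_{-1}\rangle,$$
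where the $\epsilon_{\pm j}$ are hyperbolic pairs and $W$ is Lorentzian. Identify $\mathfrak g$ with $\Lambda^2\mathbb R^{p,q}$.

Take $s=\epsilon_1\wedge\epsilon_2$, of degree $2m-1$, and take $\alpha=\alpha_1$. Up to scale, $\nu_0$ is the coefficient of $\epsilon_1\wedge\epsilon_{-1}$. By the Leibniz rule, $\nu_0(Y_1\cdots Y_ds)$ is then the $\epsilon_{-1}$-coefficient of $Y_1\cdots Y_d\epsilon_2$.

Only one sequence of roots contributes, namely the one following the chain
$$\epsilon_2\to\dots\to\epsilon_m\to W\to\epsilon_{-m}\to\dots\to\epsilon_{-1}.$$
Up to a fixed sign, the coefficient is a product of nonnegative scalars and the Lorentz product of two vectors in the same closed future cone. This gives (S3′).

**Restricted type $F_4$.** Here $\Theta=\{\alpha_1,\alpha_2\}$ and $\mathfrak u_{-\alpha_1}$ is a line. The space $\mathfrak u_{-\alpha_2}$ is the Jordan algebra of Hermitian $3\times3$ matrices over $\mathbb R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$, with its positive semidefinite cone. The derived group of $L^\circ$ is transitive on each level set of $\det$ in the open cone.

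Take $\alpha=\alpha_1$, and let $s$ be a highest root vector. The highest root is $2\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4$, so $s$ has degree $5$. A contributing word has two letters in $\mathfrak u_{-\alpha_1}$ and three in $\mathfrak u_{-\alpha_2}$.

The first letter applied lies in $\mathfrak u_{-\alpha_1}$, because no other root has $\alpha_1$-coordinate $2$. So does the last, because $(H_{\alpha_1}\,|\,[Y,Z])=([H_{\alpha_1},Y]\,|\,Z)$.

What remains is a trilinear form on $\mathfrak u_{-\alpha_2}$. It is symmetric, since this space is abelian, and it is invariant under the derived group of $L^\circ$. It is therefore a multiple of the polarization of $\det$. That polarization is nonnegative on the cone, by Gårding's theorem on hyperbolic polynomials [Gå]. The multiple is nonzero, since $s$ generates $\mathfrak g$ under $\mathrm{Lie}\,U^-$. This gives (S3′). ∎

## 6. The remaining parts of Theorems A and B

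**Proof of Theorem A.** The highest weight of the standard module is $\alpha_1+\dots+\alpha_{2n-1}$, which has odd height. So Theorem B(2a) gives existence and the open cone.

If $\Gamma$ is cocompact, pass to a closed surface subgroup of finite index that maps into the identity component. Its positive boundary map extends continuously to the circle [GLW], so the representation is Hitchin [FG]. By [DZ], it has no proper deformation. ∎

**Proof of Theorem B(3).** Let $r$ be the rank, put $\delta=\sum\omega_j$, and choose $i$ with $N=\lambda_i$ minimal. Dominant weights are $\succeq0$, and $\lambda-N\delta$ is dominant. So it suffices to show $\delta-\omega_i-\omega_i^*\succeq0$.

If $\omega_i^*\ne\omega_i$, this weight is dominant. Otherwise our hypothesis on the type gives $r\ge3$. Let $\Sigma_i$ be the sum of the positive roots not involving $\alpha_i$. Pairing with the simple coroots shows that
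$$2\delta=m\omega_i+\Sigma_i,\qquad m=2-\langle\Sigma_i,\alpha_i^\vee\rangle.$$

Each root in the sum $\Sigma_i$ pairs nonpositively with $\alpha_i^\vee$. For each $j\ne i$, add the simple roots along the Dynkin path from $j$ to $i$, omitting $\alpha_i$. This gives $r-1$ distinct roots in the sum that pair negatively with $\alpha_i^\vee$. Hence $m\ge r+1\ge4$, and
$$2\delta-4\omega_i=(m-4)\omega_i+\Sigma_i\succeq0.\qquad∎$$

**Proof of Theorem B(4).** The modules not covered by (a) or (b) are $\mathrm{Sym}^{4j}\mathbb R^2$ for $\mathfrak{sl}_2$, and $\mathrm{Sym}^{6j}\mathbb R^3$ and its dual for $\mathfrak{sl}_3$.

In each of them, $J$ acts trivially on the degree zero subspace $V^0$. In the first case $V^0$ is spanned by $(XY)^{2j}$, where $X,Y$ is the standard basis. In the others, identify $\mathbb R^3$ and its dual with the principal $\mathfrak{sl}_2$. Then $V^0$ is spanned by the products $(EF)^aH^{6j-2a}$.

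After conjugating, $\Gamma$ contains $a=e^{tH}$ with $t>0$. Choose $b\in\Gamma$ moving the repelling point of $a$. In $\mathrm{PGL}_2\mathbb R$, write $b=n_1J\ell n_2$, with $n_1,n_2$ lower unipotent and $\ell$ diagonal.

Let $A,B$ be affine maps with linear parts $a,b$. Choose the origin so that $Av=av+v_0$ with $v_0\in V^0$. Since $V^{\le0}+bV^{\le0}=V$, there is $w\in V^{\le0}$ with $Bw\in V^{\le0}$. Put $w_m=w-m\,n_2^{-1}v_0$. As $J\ell v_0=v_0$, we have $Bw_m=Bw-m\,n_1v_0$.

The vectors $n_2^{-1}v_0-v_0$ and $n_1v_0-v_0$ lie in $V^{<0}$, which $a$ contracts exponentially. Hence the sequences $A^mw_m$ and $A^mBw_m$ are bounded. The pairwise distinct elements $a^mba^{-m}$, acting affinely, carry the first sequence to the second. So the action is not proper. ∎

## 7. Proof of Theorem C

As the boundary lengths shrink, the strip deformations collapse towards subspaces of dimension at most $6$. We show that the proper cone does not collapse.

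**Setup.** Let $\Gamma=\pi_1\Sigma$, where $\Sigma$ is a compact pair of pants. Take a continuous family of Fuchsian holonomies with all boundary lengths equal to $t\ge0$, with cusps at $t=0$. Let $\rho_t$ be the induced action on $V=\mathrm{Sym}^{4n-2}\mathbb R^2$.

Evaluation on two generators identifies the cocycles with $V^2$. The coboundaries form a continuously varying subspace of dimension $4n-1$. So for small $t$, a fixed complement $\mathcal H$, of dimension $4n-1$, represents $H^1(\Gamma,\rho_t)$.

Represent points of $S^1=\mathbb{RP}^1$ by unit vectors, and put $\ell(z)=z^{4n-2}\in V$. Choose a rotation-invariant norm with $\|\ell(z)\|=1$. Up to a constant factor, the neutral covector is given by
$$\langle\nu(x,y),\ell(z)\rangle=\left(\frac{\det(x,z)\det(z,y)}{\det(x,y)}\right)^{2n-1}. \tag{7}$$
This has opposite signs on the two arcs between $x$ and $y$.

The Margulis invariant of a hyperbolic element $\gamma$ is $\alpha_t(u,\gamma)=\langle\nu(\gamma^-,\gamma^+),u(\gamma)\rangle$. For $t>0$, call $u$ *uniformly positive* if $\alpha_t(u,\gamma)\ge c\cdot\mathrm{length}(\gamma)$ for some $c>0$ and all $\gamma\ne1$. Such cocycles are proper [GLM], and they exist [Ž, proof of Theorem 4.1].

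**Arc classes.** Let $p,q$ be boundary lines of $\widetilde\Sigma$, and let $A$ be an arc from $p$ to $q$. For $v\in V$, let $c_t(p,q;v)\in\mathcal H$ be the class of the cocycle
$$\gamma\mapsto\sum_{g\in\Gamma}\iota\big([x_0,\gamma x_0],gA\big)\,\rho_t(g)v,$$
where $\iota$ is the algebraic intersection number and $x_0$ is a generic basepoint. This class is Poincaré dual to the relative cycle $A\otimes v$. It is continuous in $(t,v)$ and linear in $v$, and
$$c_t(p,q;v)+c_t(q,r;v)=c_t(p,r;v). \tag{8}$$
These classes span $\mathcal H$, as one sees by using two arcs dual to the generators.

The Margulis invariant of $c_t(p,q;v)$ at $\gamma$ is a sum of terms $\pm\langle\nu(x,y),v\rangle$ over the lifts $xy$ of $\gamma$ crossing $A$. The sign records the side on which $q$ lies.

Let $z_t(q)\in S^1$ be a continuously chosen fixed point of the stabilizer of $q$, and put
$$h_t(p,q)=c_t\big(p,q;\ell(z_t(q))\big).$$
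By (7), we can choose the sign convention for $\iota$ so that every crossing contributes nonnegatively to the Margulis invariants of $h_t(p,q)$. Crossings by non-peripheral geodesics contribute strictly positively, also at $t=0$.

**Step 1: strip deformations collapse.** A generalized strip deformation of [BŽ] is built from finitely many disjoint simple arcs. Each arc, lifted to join $p$ to $q$, contributes $c_t(p,q;v_q)+c_t(q,p;v_p)$. Here $v_q$ spans the line of a flag in the positive flag interval over the gap of the limit set at $q$, and similarly for $v_p$. Up to one global sign, the vectors are signed so that each contributes positively to the Margulis invariant at every crossing. Inessential arcs contribute zero.

As $t\to0$, the gap at $q$ shrinks to $z_0(q)$, and its flag interval shrinks to the Veronese flag of $z_0(q)$. To see this, write the gap as the image of a fixed arc about $o^-$ under a diagonal contraction followed by a rotation. By Lemma 1(c) for $\mathfrak{sl}_{4n-1}$, the flag interval over the fixed arc is relatively compact among the flags transverse to $o^+$. So the contractions shrink it uniformly to a point.

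Consequently $v_q/\|v_q\|\to\ell(z_0(q))$, uniformly over all choices. The sign of the limit is determined by pairing with one non-peripheral geodesic crossing the arc.

A pair of pants has six isotopy classes of essential simple arcs, and a disjoint system involves at most three of them. For each such system, take the span of the corresponding classes $h_0(p,q)$ and $h_0(q,p)$. Let $Z$ be the union of these finitely many subspaces. Each has dimension at most $6<4n-1$.

We have shown that every strip class has the form $h=\pm\sum r_jh_j'$, with $r_j\ge0$. Each $h_j'$ lies within $\varepsilon(t)$ of one of the at most six vectors belonging to a single system, where $\varepsilon(t)\to0$.

Let $\gamma_*$ be a filling closed curve. The linear form $\alpha_0(\cdot,\gamma_*)$ is positive on each of the finitely many limiting vectors. So $\sum r_j\le C\|h\|$ for small $t$. Hence every strip class, and its negative, satisfies
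$$\operatorname{dist}(h,Z)\le C\,\varepsilon(t)\,\|h\|. \tag{9}$$

**Step 2: the proper cone does not collapse.** Now allow all pairs $p,q$, including those that give non-simple arcs. By (8),
$$c_0\big(p,q;\ell(z_0(r))\big)=h_0(p,r)-h_0(q,r).$$
There are infinitely many points $z_0(r)$, so the vectors $\ell(z_0(r))$ span $V$. Therefore the classes $h_0(p,q)$ span $\mathcal H$.

Choose a basis $h_0(p_i,q_i)$ among them. Choose a closed ball $\mathcal O$ in the interior of the cone they generate, disjoint from $Z$.

For small $t>0$, the ball $\mathcal O$ lies in the interior of the cone generated by the $h_t(p_i,q_i)$. All classes in that cone have nonnegative Margulis invariants. A point of $\mathcal O$ remains in the cone after subtracting a small multiple of a uniformly positive class. So every class in $\mathcal O$ is uniformly positive, and hence proper.

By (9), for small $t$ the ball $\mathcal O$ contains no strip class and no negative of one. ∎
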